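\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{slemma}{Lemma}[section]

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mao}{\operatorname{mao}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Long cycles and the index of the solvable radical: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
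\maketitle

\begin{abstract}
Bors showed that an automorphism cycle of length at least $\rho|G|$ in a finite group $G$
forces $[G:\Rad(G)]\leq\rho^{-1.778\ldots}$. He also proved an analogue for affine maps,
found the exact thresholds for solvability, and treated cycles of length at least $|G|^e$.
We give a short proof of all these results, with the same exponents and thresholds. It rests
on the inequality $\ord(\alpha)\leq2|S|^{1/3}$ for automorphisms $\alpha$ of a nonabelian
finite simple group $S$, which we derive by one argument for all families of Lie type.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

In \cite{Bor1}, Bors asked how far from solvable a finite group $G$ can be if one of its
automorphisms has a long cycle. He asked the same for \emph{periodic affine maps}, the
permutations $h\mapsto g\alpha(h)$ of $G$ with $g\in G$ and $\alpha\in\Aut(G)$; we simply call
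them \emph{affine maps}. Our purpose is to give a simpler proof of his answers, which are as
follows.

\begin{theorem}\label{thm1}
Let $G$ be a finite group and $0<\rho<1$.

\noindent(1) An automorphism cycle of length at least $\rho|G|$ forces
$[G:\Rad(G)]\leq\rho^{E_1}$, where $E_1=-\log_{10}60=-1.778151\ldots$.

\noindent(2) An affine map cycle of length at least $\rho|G|$ forces
$[G:\Rad(G)]\leq\rho^{E_2}$, where $E_2=-\log_{2}60=-5.906890\ldots$.
\end{theorem}

\begin{corollary}\label{cor}
In a nonsolvable finite group $G$, automorphism cycles have length at most $\frac1{10}|G|$
and affine map cycles have length at most $\frac14|G|$. Both bounds are attained in $\Alt_5$.
\end{corollary}

\begin{theorem}\label{thm2}
Given $\epsilon,\xi>0$, there is a constant $K$ for which (1) and (2) hold for all finite
groups $G$.

\noindent(1) An automorphism cycle of length at least $|G|^{1/3+\epsilon}$ forces
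$[G:\Rad(G)]\leq\max(K,|G|^{1-3\epsilon/2+\xi})$. Among such groups,
$|G|^{3\epsilon/2-\xi}=o(|\Rad(G)|)$ as $|G|\to\infty$.

\noindent(2) An affine map cycle of length at least $|G|^{2/3+\epsilon}$ forces
$[G:\Rad(G)]\leq\max(K,|G|^{1-3\epsilon+\xi})$. Among such groups,
$|G|^{3\epsilon-\xi}=o(|\Rad(G)|)$ as $|G|\to\infty$.

\noindent(3) For each prime $p\geq5$, the group $G=\PGL_2(p)$ has trivial solvable radical, an
automorphism cycle longer than $|G|^{1/3}$ and an affine map cycle longer than $|G|^{2/3}$.
\end{theorem}

The proof in \cite{Bor1} extends Horo\v{s}evski\u{\i}'s theorem on regular cycles \cite{Hor}
to affine maps, using \cite{GPS}. It then examines the powers $S^n$ of the simple groups family
by family, starting from the tables of automorphism orders of Guest, Morris, Praeger and Spiga
\cite{GMPS}. The groups $\PSL_2(q)^n$ need a long separate analysis, with centralizer
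calculations and computer checks. The sequel \cite{Bor2}, which replaces cycle lengths by
orders, takes its bounds for semisimple groups from \cite{Bor1}.

We need none of these results and no computer. Two observations replace them. First, an affine
map of a semisimple group is a two-sided multiplication, so its order divides the least common
multiple of two automorphism orders. Counting a repeated number only once in this least common
multiple reduces everything to automorphisms of \emph{simple} groups, with no loss in the
exponents. Second, in a group of Lie type, the semisimple and unipotent parts of an element
have to share the rank of the group. This gives one bound for all types. Like \cite{Bor1}, we
use the classification of finite simple groups (CFSG), and the Atlas \cite{Atlas} for the
sporadic groups.

The passage to $G/\Rad(G)$ and then to its socle follows \cite{Bor1}. Two-sided multiplications
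also occur in \cite[Lemma 2.1.8]{Bor1}, where they serve to construct long cycles. Our treatment
of field automorphisms is a form of the descent to a subfield used in
\cite[Theorem 2.16]{GMPS}. The inequalities of our main lemma already follow from
\cite{Bor1,GMPS}; what we contribute is their direct proof and the observation that they
suffice.

\subsection{Outline}

Section \ref{sec2} collects four lemmata, which are independent of the CFSG. In Section
\ref{sec3} we state the main lemma and deduce the three results above. The main lemma is
proved in Section \ref{sec4}.

\subsection{Notation and terminology}

We write $\Rad(G)$ for the solvable radical of a finite group $G$, $\Soc(G)$ for its socle and
$\mao(G)$ for the largest order of an automorphism of $G$. We call $G$ \emph{semisimple} if
$\Rad(G)=1$. Simple groups are nonabelian, and $\Alt_n$, $\Sym_n$ are the alternating and
symmetric groups. We put
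\[
e_1:=\log_{60}6=0.4376\ldots,\qquad e_2:=\log_{60}30=0.8307\ldots,
\]
so that $E_i=1/(e_i-1)$.

\section{Some tools}\label{sec2}

\subsection{Lemmata on affine maps}

\begin{lemma}\label{quot}
Let $G$ be a finite group and $H:=G/\Rad(G)$. An affine map $A$ of $G$ induces an affine map
$\bar A$ of $H$, which is an automorphism if $A$ is. Every cycle of $A$ has length at most
$|G|\cdot\ord(\bar A)/|H|$.
\end{lemma}

\begin{proof}
The map $\bar A$ exists because $\Rad(G)$ is characteristic. A cycle of $A$ projects onto a
cycle of $\bar A$, so it lies in at most $\ord(\bar A)$ cosets of $\Rad(G)$.
\end{proof}

Let $H$ be a finite semisimple group and $N:=\Soc(H)$. Then $N$ is a direct product of simple
groups and $\C_H(N)=1$, so conjugation identifies $H$ with a subgroup of $\Aut(N)$.

\begin{lemma}\label{two}
Every affine map $A$ of $H$ has the form $h\mapsto sht^{-1}$ with $s,t\in\Aut(N)$ and
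$st^{-1}\in H$, where $s=t$ if $A$ is an automorphism. In particular, $\ord(A)$ divides
$\lcm(\ord(s),\ord(t))$.
\end{lemma}

\begin{proof}
Let $A(h)=g\alpha(h)$, and let $t$ be the restriction of $\alpha$ to $N$. The identity
$t(hvh^{-1})=\alpha(h)t(v)\alpha(h)^{-1}$ for $v\in N$ says that $\alpha(h)=tht^{-1}$ in
$\Aut(N)$. Put $s:=gt$. Then $A^k(h)=s^kht^{-k}$ for all $k$.
\end{proof}

\subsection{Orders of automorphisms of products of simple groups}

Let $N=S_1\times\cdots\times S_n$ with $S_i$ finite simple. An automorphism $t$ of $N$ permutes
the factors. Consider a cycle of this permutation, of length $\ell$, and a factor $S$ on it.
If $t^\ell$ has order $o$ on $S$, we call $\ell o$ the \emph{period} of the cycle. It is at most
$\ell\cdot\mao(S)$, and $t^{\ell o}$ is trivial on every factor on the cycle. Hence
\emph{$\ord(t)$ divides the least common multiple of the periods of $t$}.

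\begin{lemma}\label{prod}
With $m_i:=\mao(S_i)$, all $s,t\in\Aut(N)$ satisfy
\[
\ord(t)\leq\prod_{i=1}^n m_i\qquad\text{and}\qquad
\lcm(\ord(s),\ord(t))\leq\prod_{i=1}^n m_i(m_i-1).
\]
\end{lemma}

\begin{proof}
We have $m_i\geq5$, since $|S_i|$ has at least three prime divisors. The first inequality
follows from $\ell m_i\leq m_i^\ell$. For the second, we may treat each isomorphism type of
factor separately, so let $N=S^n$ and $m:=\mao(S)$. The cycles of $s$ and of $t$ on the factors
have total length $2n$. As $\ell m\leq(m-1)^\ell$ for $\ell\geq2$, a cycle of length $\ell$ has
period at most $(m-1)^\ell$, unless $\ell=1$ and the period is exactly $m$. The number $m$ need
only be counted once, so the least common multiple of all the periods is at most
$m(m-1)^{2n-1}\leq(m(m-1))^n$.
\end{proof}

\subsection{Orders of elements in groups of Lie type}\label{lie}

Let $\bG$ be a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$, with root
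system $\Phi$ of rank $r$. An endomorphism $\sigma$ of $\bG$ is a \emph{Steinberg map of level
$x$} if some power $\sigma^n$ is the standard Frobenius map for the field with $x^n$ elements.
The level is a power of $p$, except in the \emph{special cases}
$(\Phi,p)=(B_2,2),(F_4,2),(G_2,3)$, where it is a power of $\sqrt p$.

Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and $-\alpha_0$ the highest root, and write
$\sum_{i=0}^rn_i\alpha_i=0$ with $n_0=1$. We use three standard facts.
\begin{itemize}
\item[(a)] If $T$ is a $\sigma$-stable torus, then its group of fixed points has order
$|T^\sigma|=|\det(\sigma-1)|$, computed on the character lattice \cite[\S\S3.2--3.3]{Car}. The
eigenvalues of $\sigma$ have absolute value $x$, so $|T^\sigma|\leq(x+1)^{\dim T}$.
\item[(b)] If $g=su$ is the Jordan decomposition of $g\in\bG$, then $M:=\C_{\bG}(s)^\circ$ is
reductive of rank $r$ and contains $s$ and $u$ \cite[\S14]{MT}.
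\item[(c)] (Deriziotis; see \cite[Proposition 30]{MS}.) Up to conjugacy, the root system of $M$
is $\Phi\cap\ZZ J$ for a proper subset $J$ of $\{\alpha_0,\ldots,\alpha_r\}$.
\end{itemize}
Put $c:=\max_in_i$, except that for $G_2$ we double this value. Thus $c=1$ for $A_r$; $c=2$ for
$B_r,C_r,D_r$; $c=3$ for $E_6$; $c=4$ for $F_4,E_7$; and $c=6$ for $G_2,E_8$.

\begin{lemma}\label{elt}
If $\sigma$ is a Steinberg map of level $x$, then every $g\in\bG^\sigma$ has order at most
$c(x+1)^r$.
\end{lemma}

\begin{proof}
Take $s,u,M,J$ as in (b) and (c), and let $\ell$ be the semisimple rank of $M$. Since $\sigma$
fixes $s$, the connected center $T$ of $M$ is a $\sigma$-stable torus, of dimension $r-\ell$.

As $\bG$ is adjoint, the character lattice of a maximal torus is $\ZZ\Phi$. It is generated by
$\alpha_0,\ldots,\alpha_r$ subject to the single relation $\sum n_i\alpha_i=0$. So the torsion
subgroup of $\ZZ\Phi/\ZZ J$ has order $k:=\gcd\{n_i:\alpha_i\notin J\}$. The center of $M$ is the
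common kernel of the roots in $J$ and contains $s$. Hence $s^k\in T^\sigma$, and (a) gives
\[
\ord(s)\leq(\max_in_i)\cdot(x+1)^{r-\ell}.
\]

The element $u$ lies in the unipotent radical $U_1$ of a Borel subgroup of $M$. Let $U_i\leq U_1$
be generated by the root subgroups of height at least $i$, heights being taken in $M$. By the
commutator relations, $U_i/U_{2i}$ is abelian and generated by elements of order $p$. Therefore
$u^{p^j}\in U_{2^j}$ for all $j$. The highest root has height $a$ in $A_a$, at most $2a-1$ in
$B_a,C_a,D_a$, and $11,11,17,29$ in $F_4,E_6,E_7,E_8$. So all heights in $M$ are below $2^\ell$,
and $\ord(u)\leq p^\ell$, unless $M$ has type $G_2$. In that case $\bG=M$, and $(u-1)^7=0$ in the
$7$-dimensional representation, so $\ord(u)\leq8$ for $p=2$ and $\ord(u)\leq p^2$ for odd $p$.

If $\Phi\neq G_2$, then $p\leq x+1$, whence $\ord(u)\leq(x+1)^\ell$. If $\Phi=G_2$, then
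$x\geq p$ or $(p,x)=(3,\sqrt3)$, and the bounds just obtained give $\ord(u)\leq2(x+1)^\ell$.
Multiplying by the bound on $\ord(s)$ finishes the proof.
\end{proof}

\section{Reduction to the main lemma}\label{sec3}

\begin{slemma}[Main lemma]\label{main}
Every finite simple group $S$ satisfies $\mao(S)\leq2|S|^{1/3}$. Moreover,
$\mao(\PSL_2(q))\leq q+1$ for all prime powers $q\geq5$.
\end{slemma}

We assume this throughout the present section. We also use that, by the CFSG, a simple group of
order less than $5616$ is $\Alt_7$ or some $\PSL_2(q)$ with $q\geq5$. Note that
$\mao(\Alt_7)=12$.

\begin{slemma}\label{num}
If $S$ is a finite simple group and $m:=\mao(S)$, then $m\leq|S|^{e_1}$ and
$m(m-1)\leq|S|^{e_2}$.
\end{slemma}

\begin{proof}
For $S=\PSL_2(5)$ we have $m\leq6$, and the claim is the definition of $e_1$ and $e_2$. For all
other $S$ we show that $m\leq|S|^{0.415}$, which suffices. Equivalently, we show that
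$m^3/|S|\leq|S|^{0.245}$. If $|S|\geq5616$, then $m^3/|S|\leq8<5616^{0.245}=8.29\ldots$. If
$S=\Alt_7$, then $m^3/|S|<1$. If $S=\PSL_2(q)$ with $q\geq7$, then $|S|\geq168$ and
\[
\frac{m^3}{|S|}\leq\frac{2(q+1)^2}{q(q-1)}\leq\frac{64}{21}<168^{0.245}=3.50\ldots.\qedhere
\]
\end{proof}

\begin{slemma}\label{semi}
Let $H$ be a finite semisimple group with socle $N$, let $\alpha$ be an automorphism of $H$ and
$A$ an affine map of $H$.

\noindent(1) $\ord(\alpha)\leq|N|^{e_1}$ and $\ord(A)\leq|N|^{e_2}$.

\noindent(2) For $\delta>0$ and $C:=\lfloor2^{1/\delta}\rfloor!$, we have
$\ord(\alpha)\leq C|N|^{1/3+\delta}$ and $\ord(A)\leq(C|N|^{1/3+\delta})^2$.
\end{slemma}

\begin{proof}
For (1), combine Lemmata \ref{two}, \ref{prod} and \ref{num}.

For (2), by Lemma \ref{two} it is enough to show that $\ord(t)\leq C|N|^{1/3+\delta}$ for
$t\in\Aut(N)$. Consider a cycle of $t$ consisting of $\ell$ copies of $S$. If $\ell\geq2$, then
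$|S|^{\ell/3-e_1}\geq60^{\ell/3}/6\geq\ell$, so the period is at most
$\ell|S|^{e_1}\leq|S|^{\ell/3}$. If $\ell=1$ and $|S|\geq2^{1/\delta}$, the period is at most
$2|S|^{1/3}\leq|S|^{1/3+\delta}$. If $\ell=1$ and $|S|<2^{1/\delta}$, the period is less than
$2^{1/\delta}$ and so divides $C$. Hence the least common multiple of the periods is at most
$C|N|^{1/3+\delta}$.
\end{proof}

In the three proofs below, $H:=G/\Rad(G)$ and $N:=\Soc(H)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
In case $(i)$, Lemmata \ref{quot} and \ref{semi}(1) give $\rho|G|\leq|G|\cdot|H|^{e_i-1}$.
That is, $|H|\leq\rho^{E_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $|H|\geq60$, so automorphism cycles have length at most $|G|\cdot60^{e_1-1}=|G|/10$.

For affine maps, by Lemma \ref{quot} we must show that $\ord(A)\leq|H|/4$ for each affine map
$A$ of $H$. If $|N|\geq3600$, this follows from Lemma \ref{semi}(1), since $3600^{e_2-1}=1/4$.
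Otherwise $N$ is simple, and we apply Lemmata \ref{two} and \ref{prod} with $n=1$. For
$N=\Alt_7$ they give $\ord(A)\leq132<|N|/4$. For $N=\PSL_2(q)$ they give $\ord(A)\leq q(q+1)$,
which is at most $|H|/4$ if $q\geq8$ or $H=\PGL_2(q)$.

This leaves $H=\PSL_2(q)$ with $q=5$ or $7$, where $|H|/4=15$ or $42$. The elements
$s,t\in\PGL_2(q)$ of Lemma \ref{two} lie in the same coset of $H$. If both lie in $H$, their
orders are in $\{1,2,3,5\}$ or $\{1,2,3,4,7\}$ respectively, so $\ord(A)\leq15$ or $28$. If
neither does, both orders are even and at most $q+1$, so $\ord(A)\leq(q^2-1)/2=12$ or $24$.

Finally, a $5$-cycle in $\Alt_5$ has an orbit of length $6$ under conjugation by
$(1\,2)(3\,4\,5)$, as its centralizer in $\Sym_5$ has order $5$. If $s,t\in\Alt_5$ have orders
$5$ and $3$, the cycle of $1$ under $h\mapsto sht^{-1}$ has length $15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
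We treat statement $(k)$ for $k=1,2$ together, and put $\eta:=3\epsilon/(3-k)$. Let
$0<\delta<1/12$, take $C$ from Lemma \ref{semi}(2) and set $K:=C^{1/\delta}$. If $|H|>K$, then
$C|N|^{1/3+\delta}\leq|H|^{1/3+2\delta}$, so Lemma \ref{quot} yields
\[
|G|^{k/3+\epsilon}\leq|G|\cdot|H|^{k/3+2k\delta-1},\qquad\text{that is,}\qquad
|H|\leq|G|^{(3-k-3\epsilon)/(3-k-6k\delta)}.
\]
The last exponent tends to $1-\eta$ as $\delta\to0$. It is therefore at most $1-\eta+\xi$ for a
suitable $\delta$ depending only on $\epsilon$ and $\xi$, which proves the bound on the index.
Applying this bound with $\xi/2$ gives $|\Rad(G)|\geq\min(|G|/K',|G|^{\eta-\xi/2})$ for a
constant $K'$. The hypothesis implies $\eta\leq1$ when $G\neq1$, so
$|G|^{\eta-\xi}=o(|\Rad(G)|)$.

For (3), the group $G=\PGL_2(p)$ is almost simple, of order $p(p^2-1)$. Take $s,t\in G$ of orders
$p$ and $p+1$. On the projective line, $\langle t\rangle$ acts regularly and $s$ has a single
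fixed point. So the cycle of $s$ under conjugation by $t$ has length $p+1>|G|^{1/3}$. The cycle
of $1$ under $h\mapsto sht^{-1}$ has length $p(p+1)>|G|^{2/3}$.
\end{proof}

\section{Proof of the main lemma}\label{sec4}

Put $m:=\mao(S)$. The first assertion to be proved is $m^3\leq8|S|$.

\subsection{Case: $S$ is sporadic, the Tits group or $\Sz(8)$}

By \cite{Atlas}, $m\leq119$ for all these groups. This suffices when $|S|>4\cdot10^5$. The
smaller ones are $M_{11}$, $\Sz(8)$, $M_{12}$ and $J_1$. They have $m\leq19$, and
$19^3<7920\leq|S|$.

\subsection{Case: $S=\Alt_n$, $n\geq7$}

Here $\Aut(S)=\Sym_n$. The order of a permutation is at most the product of its cycle lengths,
and $\ell^3\leq3^\ell$ for all positive integers $\ell$. Hence $m^3\leq3^n\leq n!/2$. The groups
$\Alt_5\cong\PSL_2(5)$ and $\Alt_6\cong\PSL_2(9)$ belong to the next case.

\subsection{Case: $S$ is any other group of Lie type}

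We recall the standard description of $S$ and $\Aut(S)$ \cite[\S2.2 and \S2.5]{GLS}, with $\bG$
as in Subsection \ref{lie}. Let $\theta$ be the standard Frobenius map of level $p$, except in
the special cases, where $\theta$ is its square root, of level $\sqrt p$. Let $\Gamma$ be the
group of graph automorphisms of the algebraic group $\bG$. It commutes with $\theta$. Its largest
element order $\gamma$ is $3$ for $D_4$, is $2$ for $A_r$ $(r\geq2)$, $D_r$ $(r\geq5)$ and $E_6$,
and is $1$ otherwise. Then, for a suitable $\bG$,
\[
S=O^{p'}(\bG^F)\quad\text{with}\quad F=\tau\theta^f,\ \tau\in\Gamma,\ f\geq1,\qquad\text{and}\qquad
\Aut(S)=\bG^F\rtimes\bigl((\C_\Gamma(\tau)\times\langle\theta\rangle)/\langle F\rangle\bigr).
\]
Let $q$ be the level of $F$; thus $q^2$ is the field size for the Suzuki and Ree groups. We
discard the solvable groups and those already treated, and use the isomorphisms
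$A_1(4)\cong A_1(5)$, $A_2(2)\cong A_1(7)$, $B_2(2)'\cong A_1(9)$, $B_2(3)\cong{}^2\!A_3(2)$,
$G_2(2)'\cong{}^2\!A_2(3)$ and ${}^2G_2(3)'\cong A_1(8)$. We may then assume that
\begin{equation}\label{range}
q\geq5\text{ for }A_1,\qquad q\geq4\text{ for }B_2,\qquad
q\geq3\text{ for }A_2\text{ and }G_2,\qquad q\geq2\text{ always}.
\end{equation}

\subsubsection{An upper bound on $m$}

We claim that
\begin{equation}\label{key}
m\leq\gamma c\,(q+1)^r.
\end{equation}
Let $a\in\Aut(S)$, and let $k$ be the order of its image under the homomorphism
$\Aut(S)\to\ZZ/f\ZZ$ that records the exponent of $\theta$. The kernel of this homomorphism is
$\bG^F\C_\Gamma(\tau)$, so $h:=a^{kj}$ lies in $\bG^F$ for some $1\leq j\leq\gamma$. Some power
$b$ of $a$ has image $f/k$. Thus $b$ is the restriction to $S$ of a map
$\sigma=g\nu\theta^{f/k}$, where $g\in\bG^F$ acts by conjugation and $\nu\in\C_\Gamma(\tau)$. The
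group $\bG^F\C_\Gamma(\tau)$ is finite and normalized by $\theta$, so $\sigma$ and $\theta^{f/k}$
have a common power with the same exponent. Hence $\sigma$ is a Steinberg map of level
$x:=q^{1/k}$. Since $h$ commutes with $b$ and $\bG^F$ acts faithfully on $S$, we have
$\sigma(h)=h$. Lemma \ref{elt} now gives $\ord(a)\leq\gamma c\,k(x+1)^r$.

So (\ref{key}) follows once we know that
\[
\frac1k\left(\frac{x^k+1}{x+1}\right)^r\geq1.
\]
This is trivial for $k=1$. For $k\geq2$, the left side increases with $x$ and with $r$. It also
increases with $k$: as $x\geq2$, or $x\geq\sqrt2$ and $r\geq2$, we have
$\bigl(\frac{x^{k+1}+1}{x^k+1}\bigr)^r\geq\bigl(\frac{x^3+1}{x^2+1}\bigr)^r\geq\frac32$. By
(\ref{range}), the triple $(x,k,r)$ is coordinatewise at least one of
\[
(3,2,1),\quad(2,3,1),\quad(\sqrt3,2,2),\quad(\sqrt2,4,2),\quad(\sqrt2,2,4).
\]
At these triples the left side is $1.25$, $1$, $1.07\ldots$, $1.07\ldots$ and $1.19\ldots$. This
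proves (\ref{key}).

\subsubsection{Comparison with $|S|$}

For $r=1$, (\ref{key}) reads $m\leq q+1$, which is the second assertion of the main lemma. The
first follows from $(q+1)^3\leq4q(q^2-1)\leq8|S|$.

Let $r\geq2$. Then $\gamma c=2$ in types $A,B,C$, and $\gamma c\leq6$ in all other types. The
order formula \cite[\S2.9]{Car} is
\[
|S|=\frac1z\prod_{i=1}^rq^{d_i-1}(q^{d_i}-\varepsilon_i),
\]
where $d_1\leq\cdots\leq d_r$ are the degrees of the Weyl group and the $\varepsilon_i$ are roots
of unity. The index $z=[\bG^F:S]$ is $\gcd(r+1,q\mp1)$ in type $A$, is $\gcd(2,q-1)$ or $1$ in
types $B,C$, and is at most $4$ otherwise. Put
\[
w_d(q):=\frac{q^{d-1}(q^d-1)}{(q+1)^3}=\Bigl(\frac q{q+1}\Bigr)^3q^{2d-4}(1-q^{-d}),
\qquad W:=\prod_{i=1}^rw_{d_i}(q).
\]
By (\ref{key}), $m^3\leq(\gamma c)^3z|S|/W$. It therefore suffices to have $W\geq z$ in types
$A,B,C$, and $W\geq27\cdot4=108$ in the other types.

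For $d\geq2$, the number $w_d(q)$ increases with both $d$ and $q$, and $w_3(2)>1$. So only the
smallest parameters matter. We have $d_i\geq i+1$ in types $A,B,C$. The degrees of $G_2$ are
$2,6$, and in types $D,E,F$ the first four degrees are at least $2,4,4,6$. In view of
(\ref{range}), the following table covers all cases.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|c|}
\hline
\text{type}&\text{parameters}&\text{lower bound on }W&\text{sufficient value}\\ \hline
A&r=2,\ q=3&(w_2w_3)(3)=351/256&1\\
A,B&r=2,\ q\geq4&(w_2w_3)(4)>3.8&3\\
A,B,C&r=3,\ q=2&(w_2w_3w_4)(2)=2240/2187&1\\
A,B,C&r=3,\ q\geq3&(w_2w_3w_4)(3)>46&4\\
A,B,C&r\geq4&(w_2w_3w_4w_5^{\,r-3})(2)>18^{r-3}&r+1\\
G_2&q\geq3&(w_2w_6)(3)>1036&108\\
D,E,F&r\geq4&(w_2w_4^2w_6)(2)>327&108\\ \hline
\end{array}
\]
In every row the lower bound exceeds the sufficient value. This completes the proof of Lemma
\ref{main}, and with it the proofs of Theorem \ref{thm1}, Corollary \ref{cor} and Theorem
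\ref{thm2}.\qed

\begin{thebibliography}{10}

\bibitem{Bor1}
A.~Bors, Cycle lengths in finite groups and the size of the solvable radical,
arXiv:1501.07172, 2015.

\bibitem{Bor2}
A.~Bors, Finite groups with an automorphism of large order, arXiv:1509.04607, 2015.

\bibitem{Car}
R.W.~Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters},
Wiley, 1985.

\bibitem{Atlas}
J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker and R.A.~Wilson, \emph{Atlas of Finite
Groups}, Clarendon Press, Oxford, 1985.

\bibitem{GPS}
M.~Giudici, C.E.~Praeger and P.~Spiga, Finite primitive permutation groups and regular cycles
of their elements, \emph{J. Algebra} \textbf{421}:27--55, 2015.

\bibitem{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups,
Number 3}, American Mathematical Society, 1998.

\bibitem{GMPS}
S.~Guest, J.~Morris, C.E.~Praeger and P.~Spiga, On the maximum orders of elements of finite
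almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.}
\textbf{367}:7665--7694, 2015.

\bibitem{Hor}
M.V.~Horo\v{s}evski\u{\i}, On automorphisms of finite groups, \emph{Math. USSR Sb.}
\textbf{22}:584--594, 1974.

\bibitem{MT}
G.~Malle and D.~Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type},
Cambridge University Press, 2011.

\bibitem{MS}
G.J.~McNinch and E.~Sommers, Component groups of unipotent centralizers in good
characteristic, \emph{J. Algebra} \textbf{260}:323--337, 2003. (Proposition 30 there holds in
every characteristic.)

\end{thebibliography}
\end{document}
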